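\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\jdim}{jdim}

\newcommand{\M}{\mathscr{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}

\numberwithin{equation}{section}

\title[The approximation theorems of poset cocalculus]{A short proof of the approximation theorems of poset cocalculus}
\author{Claude}
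\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Hem's poset cocalculus: the approximation $T_nF$ of a functor from a distributive lattice to a good model category is codegree $n$, and on a join-factorization lattice it recovers every codegree $n$ functor. We observe that a strongly bicartesian $(n+1)$--cube determines a map from the elements of join-dimension at most $n$ below it to the punctured cube, and that on the punctured cube $T_nF$ is a strict left Kan extension along this map. The resulting adjunction replaces the homotopy cofinality theorem, the interchange of homotopy colimits and the Reedy-theoretic analysis of cubes used in the original proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Poset cocalculus}

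Multiparameter persistence leads to functors defined on lattices such as $(\mathbb{R}_{\ge 0})^d$. To approximate such functors by simpler ones, Hem \cite{Hem} developed \emph{poset cocalculus}. In this theory, the role of polynomials is played by the \emph{codegree $n$} functors, which turn strongly bicartesian $(n+1)$--cubes into homotopy cocartesian ones. The approximation $T_nF$ of a functor $F$ is obtained by restricting $F$ to the joins of at most $n$ join-irreducible elements and then taking a homotopy left Kan extension.

Two theorems of \cite{Hem} show that these notions fit together. They underlie the applications to interval decompositions in \cite{HemDecomp} and to projective dimension in \cite{HemCross}.

\subsubsection{Related work}

Both \cite{HemDecomp} and \cite{HemCross} quote the two theorems from \cite{Hem}, and we know of no other proof of them. The theorems and their pigeonhole argument have a precedent in Weiss's manifold calculus \cite{Weiss}. A dual form of the first theorem, for squares in finite lattices and with values in an $\infty$--category, appears in work of Liu and Zheng \cite[Lemma 5.18]{LiuZheng}.

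Computing a colimit from a cover of its indexing category is a standard technique; see \cite[Section 1]{Goodwillie} and \cite[Section 4.2.3]{Lurie}. Our proof of the first theorem is a strict instance of that idea, although it uses no result from these sources.

\subsection{Main contributions}

We prove the following results, which are Theorems 4.26 and 4.27 of \cite{Hem}, in their original generality. All terms are defined below.

\begin{thmx}\label{thm:introA}
Let $P$ be a distributive lattice, $\M$ a good model category and $n \ge 0$. The approximation $T_nF$ of any functor $F \colon P \to \M$ is codegree $n$.
\end{thmx}

\begin{thmx}\label{thm:introB}
Suppose in addition that $P$ is a join-factorization lattice. For every codegree $n$ functor $F \colon P \to \M$, the canonical map $\varepsilon_n \colon T_nF \to F$ is a weak equivalence at each element of $P$.
\end{thmx}

The idea is to map the lattice to the cube. Given a strongly bicartesian $(n+1)$--cube $\X$, each element $w$ of join-dimension at most $n$ below $\X$ has a first vertex $\sigma(w)$ lying above it, and this is never the top vertex. Consequently, on the punctured cube, $T_nF \circ \X$ is an ordinary left Kan extension along $\sigma$. Its universal property shows both that the cube is strictly cocartesian and that the punctured cube is cofibrant. This is all of Theorem~\ref{thm:introA}.

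The original proofs go through the following steps, none of which occurs here.
\begin{itemize}
\item For Theorem~\ref{thm:introA}: the homotopy cofinality theorem \cite[Theorem 30.5]{CS}, a contractibility criterion that makes it applicable \cite[Lemma 4.24, Remark 4.25]{Hem}, the pointwise formula for homotopy Kan extensions, and the collapse of an iterated homotopy colimit \cite[Lemma 2.1]{Hem}.
\item For Theorem~\ref{thm:introB}: the fact that codegree $n$ implies codegree $m$ for $m \ge n$ \cite[Proposition 3.2]{Hem}. This rests on a gluing lemma for cubes, which in turn rests on writing the homotopy colimit of a punctured cube as a homotopy pushout by means of Reedy cofibrations \cite[Lemmas 2.10 and 2.11]{Hem}.
\end{itemize}
From homotopy theory we need only the definitions, the lifting property of cofibrant objects, and the 2-out-of-3 axiom.

The remaining ingredients are due to Hem, and we prove them in full. The lattice computations in Section~\ref{sec:lattices} condense \cite[Lemmas 3.6, 3.7, 4.22 and 4.23]{Hem}. Theorem~\ref{thm:introB} is deduced by his minimal counterexample argument, but with an $(n+1)$--cube in place of a cube whose dimension is that of the counterexample. This choice of cube also occurs in \cite[Lemma 4.9]{HemCross}, for a weaker notion of codegree in pointed categories. Our contribution is the proof of Theorem~\ref{thm:introA} by adjunction, and the observation that together with this choice it removes all the steps listed above.

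\subsection{Organization}

Section~\ref{sec:prelim} fixes the homotopical definitions. Section~\ref{sec:lattices} contains two lemmas on cubes in a lattice, one for each theorem, and the theorems are proved in Section~\ref{sec:approx}. Section~\ref{sec:examples}, which is not needed for the proofs, illustrates the map $\sigma$ and explains why Theorem~\ref{thm:introB} requires a chain condition.

\subsection{Notation}

We write $[n] = \{0, \dots, n\}$ and denote by $\Po_{n+1}$ the poset of its subsets. The \emph{punctured cube} is $\partial = \Po_{n+1} \setminus \{[n]\}$. Model categories are complete and cocomplete, and $*$ denotes a terminal object. For two diagrams $D$ and $E$ of the same shape, $\Hom(D,E)$ is the set of natural transformations.

\section{Preliminaries on homotopy colimits}\label{sec:prelim}

\subsection{Kan extensions}

Let $\alpha \colon I \to J$ be an order-preserving map of posets. The left Kan extension of a diagram $G \colon I \to \M$ is given by
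\[
(\Lan_\alpha G)(y) = \colim_{x \in I,\ \alpha(x) \le y} G(x),
\]
with structure maps induced by the inclusions of indexing sets. Precomposition with the maps $G(x) \to (\Lan_\alpha G)(\alpha(x))$ gives a bijection
\begin{equation}\label{eq:kan}
\Hom(\Lan_\alpha G, E) \cong \Hom(G, E \circ \alpha),
\end{equation}
natural in $E \colon J \to \M$ \cite[Section X.3]{MacLane}.

\subsection{The projective model structure}

A model category $\M$ is \emph{good} if, for every poset $I$, the objectwise weak equivalences and the objectwise fibrations define a model structure on $\Fun(I,\M)$. From now on $\M$ is good. Thus a diagram $G$ is cofibrant precisely when
\[
\Hom(G,E) \to \Hom(G,E')
\]
is surjective for every objectwise acyclic fibration $E \to E'$.

A \emph{cofibrant replacement} of a diagram $D$ is an objectwise weak equivalence $G \to D$ with $G$ cofibrant. The homotopy colimit of $D$ is then $\colim G$, and its homotopy left Kan extension along $\alpha$ is $\Lan_\alpha G$. As usual, the choice of $G$ does not matter: any two replacements map over $D$ to a third, and left Quillen functors preserve weak equivalences between cofibrant objects \cite[Lemma 1.1.12]{Hovey}.

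\subsection{Cubical diagrams}

An \emph{$(n+1)$--cube} is a functor defined on $\Po_{n+1}$. Its \emph{top vertex} is its value at $[n]$.

\begin{definition}\label{def:hococart}
A cube $\Yc \colon \Po_{n+1} \to \M$ is \emph{homotopy cocartesian} if for one, and hence every, cofibrant replacement $E \to \Yc|_\partial$, the induced map $\colim E \to \Yc([n])$ is a weak equivalence.
\end{definition}

\begin{lemma}\label{lem:top}
If a map $\Yc \to \Zc$ of homotopy cocartesian $(n+1)$--cubes is a weak equivalence at every $S \in \partial$, then it is a weak equivalence at $[n]$.
\end{lemma}

\begin{proof}
A cofibrant replacement $E$ of $\Yc|_\partial$ is also one of $\Zc|_\partial$. Apply 2-out-of-3 to $\colim E \to \Yc([n]) \to \Zc([n])$.
\end{proof}

\section{Cubes in distributive lattices}\label{sec:lattices}

Throughout this section, $P$ is a distributive lattice.

\subsection{Join-dimension}

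An element $p \in P$ is \emph{join-irreducible} if $p = x \vee y$ forces $p = x$ or $p = y$.

\begin{definition}
The \emph{join-dimension} $\jdim(v)$ of $v \in P$ is the least $m$ for which $v$ is a join of $m$ join-irreducible elements, and is $\infty$ if there is no such $m$. The least element of $P$, if there is one, is the empty join. We put $P_{\le n} = \{v \in P : \jdim(v) \le n\}$.
\end{definition}

This is the formulation of \cite[Definition 2.4]{HemCross}. It agrees with \cite[Definition 4.11]{Hem}, where one counts the terms of an irredundant decomposition, because a shortest decomposition is irredundant.

\begin{definition}\label{def:jf}
We call $P$ a \emph{join-factorization lattice} if it has a least element and admits an order-preserving map $f \colon P \to Q$ that preserves join-dimension, where $Q$ is a distributive lattice in which every nonempty subset has a minimal element.
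\end{definition}

In this situation all join-dimensions in $Q$, and hence in $P$, are finite. Indeed, an element of $Q$ that is minimal among those of infinite join-dimension would be the join of two smaller elements, both of finite join-dimension.

\subsection{Strongly bicartesian cubes}

A cube is \emph{strongly bicartesian} if its faces of dimension at least $2$ are both limit and colimit diagrams. Limits in $P$ are meets and colimits are joins. So for $\X \colon \Po_{n+1} \to P$, the condition says that
\begin{equation}\label{eq:faces}
\X(S) = \bigwedge_{S \subsetneq U \subseteq T} \X(U)
\qquad\text{and}\qquad
\X(T) = \bigvee_{S \subseteq U \subsetneq T} \X(U)
\end{equation}
whenever $S \subseteq T \subseteq [n]$ and $|T \setminus S| \ge 2$.

\begin{lemma}\label{lem:sigma}
Let $\X$ be a strongly bicartesian $(n+1)$--cube in $P$ with top vertex $v$, and let $A = \{w \in P_{\le n} : w \le v\}$. There is an order-preserving map $\sigma \colon A \to \partial$ such that, for all $w \in A$ and $S \subseteq [n]$,
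\[
w \le \X(S) \iff \sigma(w) \subseteq S.
\]
\end{lemma}

\begin{proof}
Put $x^i = \X([n] \setminus \{i\})$, and for $w \le v$ define
\[
\sigma(w) = \{ i \in [n] : w \not\le x^i \}.
\]
This map is order-preserving and takes joins to unions. We have
\begin{equation}\label{eq:meets}
\X(S) = v \wedge \bigwedge_{i \notin S} x^i .
\end{equation}
This is clear when $S$ omits at most one element, and otherwise follows by downward induction from the first equation of \eqref{eq:faces} with $T = [n]$. The asserted equivalence is immediate from \eqref{eq:meets}.

It remains to see that $\sigma(w) \ne [n]$ for $w \in A$. For $i \ne j$, the second equation of \eqref{eq:faces} gives $x^i \vee x^j = v$. A join-irreducible $p \le v$ therefore equals $(p \wedge x^i) \vee (p \wedge x^j)$, and so lies below $x^i$ or $x^j$. Thus $|\sigma(p)| \le 1$. Since $w \in A$ is a join of at most $n$ such elements, $|\sigma(w)| \le n$.
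\end{proof}

\begin{lemma}\label{lem:cube}
Suppose that $P$ has a least element and that $n < \jdim(v) < \infty$. Then $v$ is the top vertex of a strongly bicartesian $(n+1)$--cube $\X$ such that $\jdim \X([n] \setminus \{i\}) < \jdim(v)$ for all $i \in [n]$.
\end{lemma}

\begin{proof}
Write $v = p^0 \vee \dots \vee p^{m-1}$ with $m = \jdim(v)$ and all $p^j$ join-irreducible. For $i \in [n]$, let $x^i$ be the join obtained by omitting $p^i$. Then $\jdim(x^i) < m$, and $x^i \vee x^j = v$ for $i \ne j$. Define $\X$ by \eqref{eq:meets}, so that $\X([n]) = v$ and $\X([n] \setminus \{i\}) = x^i$. Clearly $\X$ takes intersections to meets. It takes unions to joins because, by distributivity,
\[
\X(S) \vee \X(T)
= v \wedge \bigwedge_{i \notin S,\ j \notin T} (x^i \vee x^j)
= v \wedge \bigwedge_{i \notin S \cup T} x^i
= \X(S \cup T).
\]
In a face of dimension at least $2$, the smallest set is the intersection of the other sets and the largest is the union of the other sets. Hence \eqref{eq:faces} holds.
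\end{proof}

\section{Codegree $n$ approximations of functors}\label{sec:approx}

\begin{definition}
Let $P$ be a distributive lattice. We say that $F \colon P \to \M$ is \emph{codegree $n$} if $F \circ \X$ is homotopy cocartesian for every strongly bicartesian $(n+1)$--cube $\X$ in $P$.
\end{definition}

The functor $T_nF$ is the homotopy left Kan extension of $F|_{P_{\le n}}$ to $P$. That is, we choose a cofibrant replacement $q \colon G \to F|_{P_{\le n}}$ in $\Fun(P_{\le n}, \M)$ and form the ordinary Kan extension
\[
T_nF(x) = \colim_{w \in P_{\le n},\ w \le x} G(w).
\]
The map $\varepsilon_n \colon T_nF \to F$ corresponds to $q$ under \eqref{eq:kan}. If $x \in P_{\le n}$, then $x$ is the greatest element of the indexing set, so $(\varepsilon_n)_x = q_x$ is a weak equivalence.

\begin{theorem}[Theorem A]\label{thm:A}
Let $P$ be a distributive lattice. The approximation $T_nF$ of any functor $F \colon P \to \M$ is codegree $n$.
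\end{theorem}

\begin{proof}
Let $\X$ be a strongly bicartesian $(n+1)$--cube with top vertex $v$, and take $\sigma \colon A \to \partial$ from Lemma~\ref{lem:sigma}. Let $L$ be the restriction of $T_nF \circ \X$ to $\partial$. By that lemma,
\[
L(S) = \colim_{w \in A,\ \sigma(w) \subseteq S} G(w),
\]
with structure maps induced by the inclusions of indexing sets. In other words, $L = \Lan_\sigma(G|_A)$.

For a diagram $E \colon \partial \to \M$, let $RE \colon P_{\le n} \to \M$ be equal to $E \circ \sigma$ on $A$ and to $*$ elsewhere. Since $A$ is a lower set of $P_{\le n}$, this is a functor, and a map $G \to RE$ is the same as a map $G|_A \to E \circ \sigma$. Together with \eqref{eq:kan}, this gives bijections
\begin{equation}\label{eq:key}
\Hom(L, E) \cong \Hom(G|_A, E \circ \sigma) \cong \Hom(G, RE),
\end{equation}
natural in $E$. We apply them twice.

First, let $E$ be constant. Then \eqref{eq:key} identifies cocones on $L$ with cocones on $G|_A$. The cocone $L \to T_nF(v)$ given by the cube corresponds to the universal cocone $G|_A \to \colim_A G = T_nF(v)$. Hence $\colim L \to T_nF(v)$ is an isomorphism.

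Second, let $E \to E'$ be an objectwise acyclic fibration. Then so is $RE \to RE'$, and since $G$ is cofibrant, \eqref{eq:key} shows that $\Hom(L,E) \to \Hom(L,E')$ is surjective. Hence $L$ is cofibrant.

We may therefore use $L$ as its own cofibrant replacement in Definition~\ref{def:hococart}, and $T_nF \circ \X$ is homotopy cocartesian.
\end{proof}

\begin{theorem}[Theorem B]\label{thm:B}
Let $P$ be a join-factorization lattice. For every codegree $n$ functor $F \colon P \to \M$, the map $\varepsilon_n \colon T_nF \to F$ is a weak equivalence at each element of $P$.
\end{theorem}

\begin{proof}
Let $f \colon P \to Q$ be as in Definition~\ref{def:jf}. Suppose that $\varepsilon_n$ fails to be a weak equivalence at some elements of $P$, and among these choose $v$ with $f(v)$ minimal. Then $n < \jdim(v) < \infty$, so Lemma~\ref{lem:cube} provides a cube $\X$ with top vertex $v$. Given $S \in \partial$, pick $i \notin S$. Then
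\[
f(\X(S)) \le f\big(\X([n] \setminus \{i\})\big) < f(v),
\]
where the last inequality is strict because its two sides have different join-dimensions. By minimality, $\varepsilon_n$ is a weak equivalence at $\X(S)$. The cubes $T_nF \circ \X$ and $F \circ \X$ are homotopy cocartesian, by Theorem~\ref{thm:A} and by hypothesis. Lemma~\ref{lem:top} now shows that $\varepsilon_n$ is a weak equivalence at $v$, a contradiction.
\end{proof}

\begin{remark}
The same proofs give the versions for functors into a cocomplete category \cite[Theorems 4.31 and 4.32]{Hem}. Take $G = F|_{P_{\le n}}$, replace weak equivalences by isomorphisms and homotopy colimits by colimits, and omit the construction of $R$ and the cofibrancy step.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
Let $P = (\mathbb{R}_{\ge 0})^{n+1}$, with coordinates indexed by $[n]$, and let $a \le b$ in $P$. The corners of the box between $a$ and $b$ form a strongly bicartesian cube $\X$, where the $i$th coordinate of $\X(S)$ is $b_i$ if $i \in S$ and $a_i$ otherwise. Here $A$ consists of the points $w \le b$ with at least one vanishing coordinate, and
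\[
\sigma(w) = \{ i \in [n] : w_i > a_i \}.
\]
A vanishing coordinate of $w$ is an index missed by $\sigma(w)$.
\end{example}

One might hope to prove Theorem~\ref{thm:B} by induction on join-dimension alone, and so dispense with $f$. The next example shows that this is impossible. It adapts the non-hypercomplete sheaves of Dugger, Hollander and Isaksen \cite[Example A.9]{DHI} and Aoki \cite[Example A.13]{Aoki}.

\begin{example}
Let $P$ be the sublattice of $(\mathbb{Z} \cup \{-\infty\})^2$ consisting of the least element $0_P = (-\infty,-\infty)$ and the points
\[
a_i = (-i,-i-1), \qquad b_i = (-i-1,-i), \qquad c_i = (-i,-i) \qquad (i \ge 0).
\]
It is distributive, with $a_i \vee b_i = c_i$ and $a_i \wedge b_i = c_{i+1}$. The $c_i$ have join-dimension $2$, and all other elements lie in $P_{\le 1}$.

Let $\M$ be the category of unbounded chain complexes over a field, with quasi-isomorphisms as weak equivalences and monomorphisms as cofibrations. It is cofibrantly generated \cite[Theorem 2.3.13]{Hovey}, and hence good \cite[Theorem 11.6.1]{Hirschhorn}. Consider the complex with basis $\alpha_i, \beta_i$ in degree $-i$ for $i \ge 0$, and with
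\[
d\alpha_i = d\beta_i = \alpha_{i+1} - \beta_{i+1}.
\]
Let $F(x)$ be the subcomplex spanned by the $\alpha_i$ with $a_i \le x$ and the $\beta_i$ with $b_i \le x$. Then $F$ takes meets to intersections and joins to sums. It thus takes bicartesian squares to pushouts of monomorphisms, and is codegree $1$.

The complexes $F(0_P)$, $F(a_i)$ and $F(b_i)$ are acyclic, so $T_1F \simeq 0$. However, $\alpha_i - \beta_i$ is a nonzero homology class of $F(c_i)$. The conclusion of Theorem~\ref{thm:B} therefore fails for $P$, although all join-dimensions are at most $2$.
\end{example}

\end{document}
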